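\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wm}{\omega_{\max}}
\newcommand{\Cd}{C_{\rm dr}}
\newcommand{\Cu}{C_{\rm un}}

\begin{document}

\title{Optimal Resolution Flow and the Energy Cost of Infrared Coherence in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons below the detector resolution $\wm$ record the electromagnetic memory of a scattering process and reduce the coherence between its hard outcomes. The logarithmic resolution flow of this coherence is known for particular photon clouds. It equals one half of the squared memory distance $d^2$ for pure bremsstrahlung, and it vanishes in the infrared for dressed states. We optimize the coherence over all quantum states of the cloud with mean energy at most $E$, at leading soft order and with the infrared regulator removed. Perfect coherence is possible if and only if $z=4E/(d^2\wm)\ge1$. For $z<1$ and $d^2<1$ the optimum is $(ze^{1-z})^{d^2/2}$, up to an explicit factor $1+O(d^4)$ that is uniform in the resolution. The optimal flow tends to $\frac12\min(d^2,1)$ for $\wm\gg E$ and to zero for $\wm\ll E$. Both limits hold with or without a branch-dependent dressing.
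\end{abstract}
\maketitle

\section{Introduction}

A charge that changes its velocity radiates at all sufficiently low frequencies, and a detector misses the photons below some energy $\wm$. Summing over these photons makes transition probabilities finite \cite{BN}. They nevertheless carry a record of the hard process, whose leading part is the electromagnetic memory. Tracing over them therefore suppresses interference between different hard outcomes \cite{Carney,Gomez}.

Fukuyama \cite{Fukuyama} expressed this suppression as a flow in $\ln\wm$. If the memory records of two branches are a distance $d$ apart and only bremsstrahlung is present, the logarithmic coherence loss grows at the rate $d^2/2$. With the infrared-safe dressings of Hirai and Sugishita \cite{HS}, the rate tends to zero with $\wm$. This contrast was proposed as a diagnostic of how memory is encoded in the asymptotic state. The flow has since been written as a Lindblad equation \cite{Rey,JiWang} and extended to a thermal bath \cite{JiWang}. In these works the state of the unresolved photons is chosen in advance.

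In this paper we determine how much coherence can survive when that state is arbitrary. Some constraint is necessary, because a dressing can cancel the radiation completely. We constrain the mean energy $E$ of the cloud. The optimal coherence is then independent of the infrared regulator and depends only on $d$ and $\wm/E$.

Our main result is a bound valid for all states, including mixed and non-Gaussian ones. It fixes the optimal coherence at every resolution up to a relative error $O(d^4)$, which is $O(\alpha^2)$ in QED. The corresponding flow is $\max(d^2/2-2E/\wm,0)+O(d^3)$, so the two behaviors of Ref.~\cite{Fukuyama} are the ends of a single curve. We then show that the rate $d^2/2$ is asymptotically optimal precisely when $d^2\le1$. For larger $d$ the optimal flow saturates at $1/2$, and we obtain the exact asymptotic coherence. Finally, a cloud that is the same in both branches reaches the same two limiting flows, so a vanishing flow does not imply a dressing.

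\section{Finite resolution and the energy of the soft cloud}
\label{sec:setup}

We work at leading soft order, as in Ref.~\cite{Fukuyama}. The unresolved photons have frequencies $\lambda<\omega<\wm$, where $\lambda$ is a regulator. We label them by $u=\ln\omega$ and by a transverse vector field on the sphere. The memory record of branch $i$, and the norm on such fields, are
\begin{equation}
{\cal M}_i^A(\hat{\bf k})=\sum_a\eta_ae_a\frac{p_a\cdot\epsilon^A}{p_a\cdot(1,\hat{\bf k})},
\qquad
\|{\cal M}\|^2=\frac{1}{2(2\pi)^3}\int\dd\Omega\sum_A|{\cal M}^A|^2 ,
\end{equation}
with $\eta_a=\pm1$ for outgoing and incoming charges. With the measure $\dd u$, the soft profile is the constant function $f_i(u)={\cal M}_i$. Branch $i$ acts on the photons by the displacement $W(f_i)=\exp[a^\dagger(f_i)-a(f_i)]$. For two branches we write
\begin{equation}
m={\cal M}_1-{\cal M}_2,\qquad d=\|m\|>0,\qquad \Delta=\tfrac12d^2,\qquad f=f_1-f_2,\qquad W=W(f).
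\end{equation}
Thus $d$ is the memory distance of Ref.~\cite{Fukuyama}, with the phase-space factor $(2\pi)^{-3}$ included. For two final velocities of a charge $Ze$ at relative rapidity $\vartheta$, it is given by $d^2=(2Z^2\alpha/\pi)(\vartheta\coth\vartheta-1)$.

Consider the state $\sum_ic_i|p_i\rangle\otimes W(f_i)|\psi_i\rangle$. We call $\psi_i$ the cloud of branch $i$. It describes whatever is present besides the bremsstrahlung, such as incoming soft radiation or a dressing applied before the trace. Up to a phase, the trace multiplies the off-diagonal element of the hard density matrix by
\begin{equation}
D_{12}=\langle\psi_2|W|\psi_1\rangle .
\end{equation}
Vacuum clouds give $|D_{12}|=(\lambda/\wm)^\Delta$, and hence Eq.~(25) of Ref.~\cite{Fukuyama}. Coherent clouds that cancel the soft pole of $f_i$ give Eq.~(30) of that paper.

To include mixed clouds $\rho_1,\rho_2$, we measure coherence by the fidelity
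\begin{equation}
{\cal D}={\rm Tr}\,\bigl|\sqrt{W\rho_1W^\dagger}\sqrt{\rho_2}\,\bigr| .
\end{equation}
By Uhlmann's theorem \cite{Uhlmann}, ${\cal D}$ is the supremum of ${\rm Re}\,\langle\psi_2|W|\psi_1\rangle$ over purifications. It equals $|D_{12}|$ for pure clouds. It also bounds $|D_{12}|$ when the cloud is entangled with resolved photons or with an apparatus.

Let $H$ be the energy of the unresolved photons and let $E_k={\rm Tr}\,\rho_kH$. We define the optimal dressed coherence by
\begin{equation}
\Cd=\lim_{\lambda\to0}\,\sup\bigl\{{\cal D}:\ \tfrac12(E_1+E_2)\le E\bigr\}.
\label{eq:def}
\end{equation}
The optimal undressed coherence $\Cu\le\Cd$ is defined in the same way, with the extra condition $\rho_1=\rho_2$. An undressed cloud may be designed for the experiment, but it does not depend on which branch is realized. We write $C$ in statements that apply to both.

Three standard properties of the fidelity have useful consequences. First, it does not decrease under a partial trace. Discarding the lowest modes also lowers the energy, so the supremum in Eq.~\eqref{eq:def} is monotone in $\lambda$ and the limit exists. By scale invariance, at fixed $d$ it depends only on
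\begin{equation}
x=\frac{\wm}{E},\qquad\text{or equivalently on}\qquad z=\frac{4E}{d^2\wm}.
\end{equation}
Second, the fidelity is multiplicative. Adding modes in their vacuum above $\wm$ then shows that $x^\Delta C$ is nondecreasing in $x$. Third, it is jointly concave, so $C$ is concave and nondecreasing in $E$.

The optimal resolution flow is
\begin{equation}
\Gamma=-\frac{\partial\ln C}{\partial\ln\wm}=\frac{\partial\ln C}{\partial\ln E},
\end{equation}
where either one-sided derivative may be taken. The properties above give $0\le\Gamma\le\Delta$ and, for every $t>1$,
\begin{equation}
\frac{C(tE)-C(E)}{(t-1)\,C(E)}\le\Gamma\le\frac{C(E)-C(E/t)}{(1-1/t)\,C(E)} .
\label{eq:chord}
\end{equation}
We will use Eq.~\eqref{eq:chord} to turn estimates of $C$ into estimates of $\Gamma$.

Two families of clouds give lower bounds. The first is the coherent dressing
\begin{equation}
\psi_{1,2}=W(\mp\tfrac12\theta f)|0\rangle,\qquad \theta(\omega)=\frac{\varepsilon}{\omega+\varepsilon}.
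\label{eq:SH}
\end{equation}
This is the profile that Silbey and Harris used for a dissipative two-level system \cite{SH}. As $\lambda\to0$, its energy and overlap become
\begin{equation}
E=\frac{d^2}{4}\int_0^{\wm}\theta^2\,\dd\omega,\qquad
\ln|D_{12}|=-\Delta\int_0^{\wm}(1-\theta)^2\frac{\dd\omega}{\omega}.
\end{equation}
The first integral gives $z=\varepsilon/(\varepsilon+\wm)$, and the second gives
\begin{equation}
\Cd\ge(ze^{1-z})^\Delta\qquad(0<z\le1).
\label{eq:lowdr}
\end{equation}
The choice $\theta=1$ gives $\Cd=1$ for all $z\ge1$. For any fixed $\varepsilon$, the soft pole cancels from $(1-\theta)f$, as the dress condition of Ref.~\cite{HS} requires.

The second family is an undressed squeezed vacuum. Recoherence by squeezed light was studied by Hsiang and Ford \cite{HF}. Here we squeeze the single mode $f_<$, the restriction of $f$ to $\omega<\nu$, along the quadrature that generates $W(f_<)$. Choose the squeezing parameter $r$ so that $e^{-2r}\|f_<\|^2=v$, with $v$ fixed as $\lambda\to0$. The mode has mean frequency at most $d^2\nu/\|f_<\|^2$, and $\sinh^2r\le e^{2r}/4$. The energy is therefore at most $d^2\nu/(4v)$, while $|D_{12}|=e^{-v/2}(\nu/\wm)^\Delta$. Taking $v=d^2\nu/(4E)$ and $\nu=\min(4E,\wm)$, we find
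\begin{equation}
\Cu\ge
\begin{cases}
e^{-d^2x/8}, & x\le4,\\[2pt]
[4/(ex)]^\Delta, & x\ge4 .
\end{cases}
\label{eq:lowun}
\end{equation}

\section{A bound on the soft-sector overlap}

To bound the overlap of arbitrary clouds, we order the photons by frequency and follow the hardest one. Let $\psi_1,\psi_2$ be any two vectors in the Fock space tensored with a purifying system. Let $P_u$ project onto states with no photon above $e^u$, and let $W_u$ be the part of $W$ that acts below $e^u$. With $a(u)$ the annihilation operator at frequency $e^u$, carrying an angular index, define
\begin{equation}
v_1=W_uP_u\psi_1,\quad v_2=P_u\psi_2,\qquad
w_1=W_uP_u\,a(u)\psi_1,\quad w_2=P_u\,a(u)\psi_2 .
\end{equation}
A prime on a function of $u$ will denote $\dd/\dd u$. Ordering the arguments of each $n$-photon wave function gives
\begin{equation}
(\|v_k\|^2)'=\|w_k\|^2,\qquad \int\omega\,\|w_k\|^2\,\dd u\le\langle\psi_k|H|\psi_k\rangle .
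\label{eq:hardest}
\end{equation}
Indeed, $\|w_k\|^2\dd u$ is the probability that the hardest photon lies in $\dd u$, and its energy cannot exceed the total energy.

The overlap obeys, for almost every $u$,
\begin{equation}
\langle v_2|v_1\rangle'=-\Delta\langle v_2|v_1\rangle+\langle w_2|w_1\rangle
+\langle w_2|m\otimes v_1\rangle-\langle m\otimes v_2|w_1\rangle .
\label{eq:ito}
\end{equation}
This is a form of the quantum It\^o formula \cite{HP}, with $\ln\omega$ in the role of time. To verify it, take $\psi_k=e^{a^\dagger(h_k)}|0\rangle$, times any vectors of the purifying system. Then $w_k=h_k(u)\otimes v_k$, and
\begin{equation}
\langle v_2|v_1\rangle\propto\exp\int_{\ln\lambda}^u\dd u_1\,
\bigl[-\Delta+\langle h_2,h_1\rangle+\langle h_2,m\rangle-\langle m,h_1\rangle\bigr],
\end{equation}
which satisfies Eq.~\eqref{eq:ito}. Such vectors span a dense subspace. After integration over $u$, each term of Eq.~\eqref{eq:ito} is a bounded sesquilinear form in $\psi_2,\psi_1$, by the first relation in Eq.~\eqref{eq:hardest}. The identity therefore holds for all vectors.

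Now put $v_\pm=(v_1\pm v_2)/2$ and $w_\pm=(w_1\pm w_2)/2$, and define
\begin{equation}
N_\pm=\|v_\pm\|^2,\qquad p_\pm=\|w_\pm\|^2,\qquad N=N_++N_-,\qquad p=p_++p_- .
\end{equation}
Then $g\equiv{\rm Re}\,\langle v_2|v_1\rangle=N_+-N_-$. Equation~\eqref{eq:hardest} gives $N'=p$, and the energy constraint gives $\int\omega p\,\dd u\le E$. The real part of the last two terms in Eq.~\eqref{eq:ito} is $2\,{\rm Re}\,[\langle w_+|m\otimes v_-\rangle-\langle w_-|m\otimes v_+\rangle]$. The Cauchy--Schwarz inequality then yields
\begin{equation}
g'\le-\Delta g+p_+-p_-+2d\bigl(\sqrt{p_+N_-}+\sqrt{p_-N_+}\bigr).
\label{eq:master}
\end{equation}
At $\omega=\wm$ we have $g={\rm Re}\,\langle\psi_2|W|\psi_1\rangle$. No assumption on the form of the clouds has been made.

We will also need a weaker, integrated version. The bracket in Eq.~\eqref{eq:master} is at most $\sqrt{pN}$. In units with $\wm=1$, it follows that for any $\nu\in(\lambda,1)$
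\begin{equation}
g|_{\omega=1}\le\nu^\Delta g|_{\omega=\nu}+\int_{\ln\nu}^0\omega^\Delta\bigl(p+2d\sqrt{pN}\bigr)\,\dd u .
\label{eq:crude}
\end{equation}

\section{Optimal resolution flow}

In this section $d^2<1$, the clouds are normalized, and $0<z\le1$. We set
\begin{equation}
\xi=\frac{\Delta}{1-\Delta}<1,\qquad \kappa=\frac{\pi\xi}{\sin\pi\xi}>1 .
\end{equation}
We look for a linear combination of $g$ and $N$ that cannot grow faster than the energy spent. For functions $B(u)>0$ and $G(u)$, let $J=G+2B$ and
\begin{equation}
{\cal L}=Bg-(B+G)N=-GN_+-JN_- .
\end{equation}
Equation~\eqref{eq:master} implies
\begin{align}
{\cal L}'-\omega p\le{}&-\bigl[(G'+\Delta B)N_++(\omega+J)p_--2dB\sqrt{p_-N_+}\bigr]\nonumber\\
&-\bigl[(J'-\Delta B)N_-+(\omega+G)p_+-2dB\sqrt{p_+N_-}\bigr].
\end{align}
Both brackets are nonnegative provided that
\begin{equation}
(G'+\Delta B)(\omega+J)\ge d^2B^2,\qquad (J'-\Delta B)(\omega+G)\ge d^2B^2,
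\label{eq:cond}
\end{equation}
with all four factors positive.

These conditions can be met explicitly. For an arbitrary scale $\omega_0>0$, put
\begin{equation}
s=\frac{\omega}{1+\Delta/2},\qquad \tau=\Bigl(\frac{\omega}{\omega_0}\Bigr)^{1-\Delta},\qquad
B=\frac{s}{2\tau+\xi},\qquad G=-\Delta\int_{-\infty}^u\frac{s}{2\tau+\xi+2}\,\dd u_1 ,
\label{eq:weights}
\end{equation}
where the integrand is evaluated at $u_1$. Since $-\Delta s/2\le G\le0$, we have $\omega+G\ge s$ and $\omega+J\ge s+2B$. Differentiation gives
\begin{equation}
G'+\Delta B=\frac{d^2B^2}{s+2B},\qquad B'=\Delta B+\frac{\Delta B^2}{s},\qquad
J'-\Delta B=\frac{d^2B^2}{s+2B}+\frac{d^2B^2}{s}.
\end{equation}
Hence Eq.~\eqref{eq:cond} holds, and ${\cal L}'\le\omega p$. At $\omega=\lambda$ we have ${\cal L}\le-GN\le\Delta\lambda/2$, and at $\omega=\wm$ we have $N=1$. Integrating between these points and letting $\lambda\to0$ gives
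\begin{equation}
\Cd\le1+\frac GB+\frac EB ,
\label{eq:dual}
\end{equation}
with $B$ and $G$ evaluated at $\wm$.

It remains to choose $\omega_0$. Let $b=1+\xi/2$ and $y=\tau(\wm)/b$, so that $y$ can take any positive value. Using $\tau$ as the integration variable in Eq.~\eqref{eq:weights}, we obtain
\begin{equation}
-\frac GB=\xi\,\frac{2\tau+\xi}{\tau^{1+\xi}}\int_0^\tau\frac{t^\xi\,\dd t}{2(t+b)}
\ge\xi\int_0^1\frac{y\,r^\xi\,\dd r}{1+yr}.
\end{equation}
The substitution $q=(1+y)r/(1+yr)$ then gives
\begin{equation}
1+\frac GB\le\xi\int_0^1\frac{r^{\xi-1}\,\dd r}{1+yr}
=\xi\int_0^1\frac{q^{\xi-1}\,\dd q}{[1+y(1-q)]^\xi}\le\frac{\kappa}{(1+y)^\xi}.
\end{equation}
The last step uses $1+y(1-q)\ge(1+y)(1-q)$ and Euler's beta integral. For the remaining term in Eq.~\eqref{eq:dual}, we use $E=\Delta z\wm/2$ and $(1+\Delta/2)\,b\le1/(1-\Delta)$:
\begin{equation}
\frac EB=\Delta z\,(1+\Delta/2)\bigl[b(1+y)-1\bigr]\le\xi z(1+y)-\Delta z .
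\end{equation}
Choosing $1+y=(\kappa/z)^{1-\Delta}>1$, we arrive at
\begin{equation}
\Cd\le\frac{\kappa^{1-\Delta}}{1-\Delta}\,z^\Delta-\Delta z .
\label{eq:upper}
\end{equation}

We now compare this with the lower bound \eqref{eq:lowdr}. Define
\begin{equation}
\delta=\frac{\kappa^{1-\Delta}}{1-\Delta}-1-\Delta=\Bigl(1+\frac{\pi^2}{6}\Bigr)\Delta^2+O(\Delta^3).
\end{equation}
This quantity is positive. Since $z^{1-\Delta}\ge z$, the ratio of the two bounds is at most $e^{-\Delta(1-z)}[1+\Delta(1-z)+\delta]\le1+\delta$. For all $d^2<1$ and $0<z\le1$ we have therefore shown that
\begin{equation}
\boxed{\ (ze^{1-z})^{d^2/2}\ \le\ \Cd\ \le\ (1+\delta)\,(ze^{1-z})^{d^2/2}\ }
\label{eq:main}
\end{equation}
This is our central result. The error is relative and independent of $z$, so the bound remains accurate when $d^2\ln(\wm/E)$ is large and little coherence is left. For a unit charge at relative rapidity $1$, we have $\Delta\simeq7.3\times10^{-4}$ and $\delta\simeq1.4\times10^{-6}$.

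The flow follows from Eq.~\eqref{eq:chord}. Extend $(ze^{1-z})^\Delta$ by $1$ to $z>1$. Its logarithmic derivative is $\Delta\max(1-z,0)$, which is Lipschitz in $\ln z$ with constant $\Delta$. With $t=e^h$ and $0<h\le1$, both sides of Eq.~\eqref{eq:chord} differ from this derivative by $O(\Delta h+\delta/h)$. Taking $h=\sqrt\Delta$ gives, as $d\to0$ and uniformly in $E/\wm$,
\begin{equation}
\Gamma_{\rm dr}=\max\Bigl(\frac{d^2}{2}-\frac{2E}{\wm},\,0\Bigr)+O(d^3).
\label{eq:flow}
\end{equation}

Equation~\eqref{eq:flow} refers to a fixed energy, with the cloud optimized anew at each resolution. A single dressing \eqref{eq:SH} with fixed $\varepsilon$ is also optimal to within $1+\delta$ at every resolution, for the energy that it then has in the unresolved modes. Its own flow is $\frac12d^2\wm^2/(\wm+\varepsilon)^2$, which has the same two limits.

\section{Large memory distance}

We next take $x\to\infty$ at fixed $d$. For $d^2<1$, the function $x^\Delta C$ is nondecreasing and, by Eq.~\eqref{eq:upper}, bounded. Hence $C\sim Kx^{-\Delta}$ in both the dressed and the undressed case. Equations~\eqref{eq:lowdr}, \eqref{eq:lowun} and \eqref{eq:upper} give
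\begin{equation}
\Bigl(\frac4e\Bigr)^\Delta\le K_{\rm un}\le K_{\rm dr},\qquad
\Bigl(\frac{2e}{\Delta}\Bigr)^\Delta\le K_{\rm dr}\le\Bigl(\frac2\Delta\Bigr)^\Delta\frac{\kappa^{1-\Delta}}{1-\Delta}.
\label{eq:K}
\end{equation}

The constant $\kappa$ diverges at $d^2=1$, and a change of behavior there is expected from a related problem. With a Lagrange multiplier for the energy, the dressed optimization becomes the ground-state problem of the Ohmic spin-boson model at coupling $\Delta$. The undressed optimization becomes that of the boundary sine-Gordon model. Scaling arguments and exact solutions show that the ground-state energies of these models change their scaling at $\Delta=1/2$ \cite{FLS,SG,LeHur}. Coherent trial states are also known to fail at strong coupling \cite{Bera}. The exponents found below are the Legendre duals of that scaling. We derive them, with their coefficients, directly from Eq.~\eqref{eq:crude}.

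Let $d^2\ge1$ and $\wm=1$. Fix $L>1$ and put $\nu=LE$. We will let $E\to0$ first and $L\to\infty$ afterwards, and all estimates will be uniform in $\lambda<\nu$. Subscripts $>$ and $<$ refer to modes above and below $\nu$. Define
\begin{equation}
P=P_{\ln\nu},\qquad R=H_>^{-1}(1-P),\qquad \ell=\int_\nu^1\omega^{d^2-2}\,\dd\omega,\qquad
\mu=\langle0|W_>^\dagger RW_>|0\rangle,\qquad \tilde\mu=\langle0|W_>RW_>|0\rangle .
\end{equation}

In the state $W_>|0\rangle$ the photon frequencies form a Poisson process of intensity $d^2\,\dd\omega/\omega$. The hardest photon therefore has probability density $d^2\omega^{d^2-1}$. Conditioning on it gives
\begin{equation}
\mu=d^2\int_\nu^1\dd\omega\,\omega^{d^2-2}\int_0^\infty\dd t\,
\exp\Bigl[-t-d^2\int_{\nu/\omega}^1\frac{1-e^{-tr}}{r}\,\dd r\Bigr].
\label{eq:mu}
\end{equation}
The $t$ integral is at most $1$. As $\nu/\omega\to0$ it tends to $q_0=\int_0^\infty e^{-t-d^2{\rm Ein}(t)}\,\dd t$, where ${\rm Ein}(t)=\int_0^t(1-e^{-r})\,\dd r/r$. Hence $\mu\sim d^2q_0\ell$ as $\nu\to0$.

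In $\tilde\mu$, each photon carries an extra factor $-1$. This changes the overall sign of Eq.~\eqref{eq:mu} and replaces $1-e^{-tr}$ by $1+e^{-tr}$, so the $t$ integral is at most $(\nu/\omega)^{d^2}$. We can also bound $H_>$ from below by the frequency of the hardest photon. These two observations give
\begin{equation}
|\tilde\mu|\le d^2\nu^{d^2-1}=o(\mu),\qquad
\nu\,\langle0|W_>^\dagger R^2W_>|0\rangle\le d^2\nu\int_\nu^1\omega^{d^2-3}\,\dd\omega=o(\mu).
\label{eq:small}
\end{equation}

Write any admissible pair of clouds as $\psi_k=P\psi_k+\chi_k$, so that $\|\chi_k\|^2\le E_k/\nu$. The overlap splits into four terms, two of which are negligible. First,
\begin{equation}
|\langle P\psi_2|W|P\psi_1\rangle|\le\nu^\Delta=o(\sqrt{\mu E}).
\end{equation}
Second, apply Eq.~\eqref{eq:crude} to the pair $\chi_1,\chi_2$, with a suitable relative phase. For this pair $g|_{\omega=\nu}=0$ and $N\le1/L$. Since $\omega^\Delta\le\omega^{1/2}$, the Cauchy--Schwarz inequality gives $\int\omega^\Delta p\,\dd u\le\sqrt{E/L}$. It also gives $\int\omega^\Delta\sqrt p\,\dd u\le\sqrt{E\ell}$. Therefore
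\begin{equation}
|\langle\chi_2|W|\chi_1\rangle|\le\sqrt{E/L}\,\bigl(1+2d\sqrt\ell\,\bigr)=O(L^{-1/2})\sqrt{\mu E}.
\end{equation}

The two mixed terms remain. The vector $P\psi_1$ is in the vacuum above $\nu$, so
\begin{equation}
|\langle\chi_2|W|P\psi_1\rangle|\le\|H_>^{1/2}\chi_2\|\,\|R^{1/2}WP\psi_1\|\le\sqrt{\mu E_2}.
\end{equation}
The other mixed term is at most $\sqrt{\mu E_1}$ in the same way. Their sum is at most $2\sqrt{\mu E}$.

For an undressed cloud we may take $\psi_2=\psi$ and $\psi_1=U\psi$, with $U$ a unitary on the purifying system. Put $V=W\otimes U$ and $\chi=(1-P)\psi$. The real part of the mixed terms is then
\begin{equation}
{\rm Re}\,\langle\chi|V+V^\dagger|P\psi\rangle\le\sqrt E\,\|R^{1/2}(V+V^\dagger)P\psi\|\le\sqrt{2(\mu+|\tilde\mu|)E}.
\end{equation}

Both bounds are attained asymptotically. Take $\psi_k=\sqrt{1-\|\chi_k\|^2}\,|0\rangle+\chi_k$, with $c>0$ and
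\begin{equation}
\begin{aligned}
&\chi_1=cRW^\dagger|0\rangle,\quad\chi_2=cRW|0\rangle&&\text{(dressed)},\\
&\chi_1=\chi_2=cR(W+W^\dagger)|0\rangle&&\text{(undressed)}.
\end{aligned}
\end{equation}
The states $W_<|0\rangle$ and $W_<^\dagger|0\rangle$ have energy at most $d^2\nu$. By Eq.~\eqref{eq:small}, the dressed and undressed clouds therefore have energies $c^2\mu\,[1+o(1)]$ and $2c^2\mu\,[1+o(1)]$, respectively. Choose $c$ so that the energy equals $E$, which ensures $\|\chi_k\|^2\le1/L$. In both cases the mixed terms sum to $2c\mu\,[1+o(1)+O(1/L)]$, which matches the upper bounds.

Finally, integrating the derivative of $t\,e^{-d^2{\rm Ein}(t)}$ over $t>0$ shows that $q_0=e^{-\gamma_E}$ for $d^2=1$, where $\gamma_E$ is Euler's constant. For $d^2>1$ it shows that $d^2q_0/(d^2-1)=\int_0^\infty e^{-d^2{\rm Ein}(t)}\,\dd t$. Letting $L\to\infty$, we conclude that as $x\to\infty$
\begin{equation}
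\Cd\sim\sqrt2\,\Cu\sim\frac{2}{\sqrt x}\times
\begin{cases}
\bigl(e^{-\gamma_E}\ln x\bigr)^{1/2}, & d^2=1,\\[4pt]
\bigl(\int_0^\infty e^{-d^2{\rm Ein}(t)}\,\dd t\bigr)^{1/2}, & d^2>1 .
\end{cases}
\label{eq:large}
\end{equation}

Together with the result for $d^2<1$, this shows that $C(tE)/C(E)\to t^{\min(\Delta,1/2)}$ as $E\to0$, for every $d$. Inserting this in Eq.~\eqref{eq:chord} and letting $t\to1$ gives
\begin{equation}
\boxed{\ \lim_{\wm/E\to\infty}\Gamma_{\rm dr}=\lim_{\wm/E\to\infty}\Gamma_{\rm un}=\tfrac12\min(d^2,1)\ }
\label{eq:limit}
\end{equation}
For $d^2>1$ the optimal cloud is close to the vacuum. It has a small amplitude, of order $\sqrt{E/\wm}$, to resemble the radiation of the other branch. Its overlap exceeds that of the coherent dressing \eqref{eq:SH} by a factor that grows as $x^{(d^2-1)/2}$. For $Z=92$ this regime begins at relative rapidity $\vartheta\simeq0.28$.

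The value $1/2$ reflects the use of the first moment of the energy. Suppose instead that the branch average of $\langle H^n\rangle$ is at most $E^n$, for some $n>0$. Then $\int\omega^np\,\dd u\le E^n$. Equation~\eqref{eq:crude} with $\nu=E$ bounds the overlap by $E^{\min(\Delta,n/2)}(2+2d\sqrt{\ln x})$.

Conversely, take $\psi_1=|0\rangle$ and a sufficiently small constant $c>0$. The admissible cloud $\psi_2=W(f_<)|0\rangle$, with $f_<$ cut off at $cE$, has overlap $(cE)^\Delta$. The admissible cloud $\psi_2\propto|0\rangle+cE^{n/2}W|0\rangle$ has overlap of order $E^{n/2}$. Under this constraint, therefore, $-\ln\Cd/\ln x\to\frac12\min(d^2,n)$.

\section{Fine resolution and undressed clouds}

We turn to the opposite regime, for arbitrary $d$. Consider the quadrature
\begin{equation}
Q=a(\omega f)+a^\dagger(\omega f),\qquad W^\dagger QW=Q+2{\cal E},\qquad
{\cal E}=\langle f,\omega f\rangle=d^2(\wm-\lambda).
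\end{equation}
The Cauchy--Schwarz inequality gives $\|a(\omega f)\psi_k\|^2\le{\cal E}E_k$. Using also $Q^2\le4a^\dagger(\omega f)a(\omega f)+2\|\omega f\|^2$, we have
\begin{equation}
|\langle\psi_k|Q|\psi_k\rangle|\le2\sqrt{{\cal E}E_k},\qquad
\langle\psi_k|Q^2|\psi_k\rangle\le4{\cal E}E_k+d^2\wm^2 .
\label{eq:Q}
\end{equation}

Let $Q_k$ and $\sigma_k$ be the mean and standard deviation of $Q$ in the states $\phi_1=W\psi_1$ and $\phi_2=\psi_2$. Then
\begin{equation}
(Q_1-Q_2)D_{12}=\langle(Q-Q_2)\phi_2|\phi_1\rangle-\langle\phi_2|(Q-Q_1)\phi_1\rangle .
\end{equation}
Since $(Q-Q_k)\phi_k$ is orthogonal to $\phi_k$, this implies Fleming's inequality \cite{Fleming},
\begin{equation}
|D_{12}|\,|Q_1-Q_2|\le(\sigma_1+\sigma_2)\sqrt{1-|D_{12}|^2}.
\label{eq:fleming}
\end{equation}

For dressed clouds, Eq.~\eqref{eq:Q} gives $Q_1-Q_2\ge2{\cal E}-4\sqrt{{\cal E}E}$. If $z<1$, this stays bounded away from zero as $\lambda\to0$, while the $\sigma_k$ stay bounded. Hence $\Cd<1$. Combining this with the case $\theta=1$ of Eq.~\eqref{eq:SH}, we find the exact threshold
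\begin{equation}
\Cd=1\quad\Longleftrightarrow\quad E\ge\tfrac14d^2\wm .
\label{eq:threshold}
\end{equation}

For undressed clouds, $Q_1-Q_2=2{\cal E}$ exactly. Equations~\eqref{eq:lowun}, \eqref{eq:Q} and \eqref{eq:fleming} give, for $x\le4$,
\begin{equation}
e^{-d^2x/8}\le\Cu\le\Bigl(1+\frac{d^2x}{4+x}\Bigr)^{-1/2}.
\end{equation}
The two sides agree to first order in $x$. With Eq.~\eqref{eq:chord} it follows that
\begin{equation}
1-\Cu\sim\Gamma_{\rm un}\sim\frac{d^2\wm}{8E}\qquad(\wm/E\to0).
\label{eq:fine}
\end{equation}
The optimal flow thus vanishes at fine resolution without any dressing.

The cloud need not be retuned as $\wm$ decreases. We use squeezing in frequency shells, the idea behind the infravacua of Kraus, Polley and Reents \cite{KPR}. Let $\nu_n=\nu_1/n^3$. In each shell $\nu_{n+1}<\omega<\nu_n$, squeeze the mode given by the restriction of $f$, with $e^{2r}=n$. The total energy is at most $\sum_nn\nu_n/4=\pi^2\nu_1/24$, which can be made arbitrarily small.

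Shell $n$ has logarithmic width at most $3/n$. If $\wm$ lies in this shell, its unresolved part contributes no more to $-\ln|D_{12}|$ than it would in the vacuum. Each lower shell $j$ contributes $1/j$ times its vacuum value. As $\lambda\to0$,
\begin{equation}
-\ln|D_{12}|\le\Delta\Bigl(\frac3n+\sum_{j>n}\frac{3}{j^2}\Bigr)\le\frac{3d^2}{n}.
\end{equation}
For this one undressed state, $|D_{12}|\to1$ as $\wm\to0$. In particular, its flow averaged over any fixed interval of $\ln\wm$ tends to zero.

\section{Discussion and Conclusions}

The memory distance controls the coherence of the hard sector for arbitrary states of the unresolved photons, once their energy is specified. Equation~\eqref{eq:main} gives the optimum at every resolution, with relative error $O(\alpha^2)$. Equation~\eqref{eq:threshold} gives the exact energy needed for perfect coherence. At coarse resolution, the scale $E$ takes over the role of the regulator $\lambda$. The rate $d^2/2$ of Ref.~\cite{Fukuyama} then cannot be improved by any cloud if $d^2\le1$, whereas for $d^2>1$ the optimal rate is $1/2$.

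These results also refine the diagnostic proposed in Ref.~\cite{Fukuyama}. Dressed and undressed clouds have the same optimal flow in both limits, by Eqs.~\eqref{eq:limit}, \eqref{eq:threshold} and \eqref{eq:fine}. At coarse resolution, a dressing improves the coherence only by a constant factor, which is exactly $\sqrt2$ for $d^2\ge1$. What does distinguish a dressing is that it can give perfect coherence at finite energy and nonzero resolution.

A related optimization was carried out by Danielson, Kudler-Flam, Satishchandran and Wald \cite{DKSW}, who minimized the decoherence caused by a horizon over coherent continuations of the radiation. Here the constraint is the energy, and the optimization covers all states. Equation~\eqref{eq:large} shows that in this setting coherent clouds such as \eqref{eq:SH} can be far from optimal.

Our statements are exact within the leading soft description, which requires $E$ and $\wm$ to be small compared with the hard scales. Recoil and subleading soft factors are not included, and we have not addressed how the optimal clouds could be prepared. For $d^2<1$ the constants $K$ are bounded by Eq.~\eqref{eq:K} but not evaluated. The undressed optimum at intermediate resolution also remains to be determined.

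\begin{thebibliography}{99}

\bibitem{BN} F.~Bloch and A.~Nordsieck, Phys. Rev. \textbf{52}, 54 (1937).

\bibitem{Carney} D.~Carney, L.~Chaurette, D.~Neuenfeld, and G.~W.~Semenoff, Phys. Rev. Lett. \textbf{119}, 180502 (2017); ``Dressed infrared quantum information,'' arXiv:1710.02531.

\bibitem{Gomez} C.~G\'omez, R.~Letschka, and S.~Zell, Eur. Phys. J. C \textbf{78}, 610 (2018).

\bibitem{Fukuyama} T.~Fukuyama, ``Detector resolution and observable infrared memory in QED,'' arXiv:2606.08879.

\bibitem{HS} H.~Hirai and S.~Sugishita, ``Dress code for infrared safe scattering in QED,'' arXiv:2209.00608.

\bibitem{Rey} S.-J.~Rey, ``Soft QED as open quantum system: Infrared cancellation and soft-shell coarse graining,'' arXiv:2606.27498.

\bibitem{JiWang} Y.~Ji and Y.~Wang, ``Decoherence as a detector-resolution flow,'' arXiv:2610.19711.

\bibitem{Uhlmann} A.~Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).

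\bibitem{SH} R.~Silbey and R.~A.~Harris, J. Chem. Phys. \textbf{80}, 2615 (1984).

\bibitem{HF} J.-T.~Hsiang and L.~H.~Ford, ``Recoherence by squeezed states in electron interferometry,'' arXiv:0806.1512.

\bibitem{HP} R.~L.~Hudson and K.~R.~Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984).

\bibitem{FLS} P.~Fendley, F.~Lesage, and H.~Saleur, ``Solving 1d plasmas and 2d boundary problems using Jack polynomials and functional relations,'' arXiv:hep-th/9409176.

\bibitem{SG} T.~Stauber and F.~Guinea, ``Entanglement and dephasing of quantum dissipative systems,'' arXiv:quant-ph/0512007.

\bibitem{LeHur} K.~Le~Hur, Ann. Phys. (N.Y.) \textbf{323}, 2208 (2008), arXiv:0711.2301.

\bibitem{Bera} S.~Bera, A.~Nazir, A.~W.~Chin, H.~U.~Baranger, and S.~Florens, ``A generalized multi-polaron expansion for the spin-boson model: Environmental entanglement and the biased two-state system,'' arXiv:1406.4983.

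\bibitem{Fleming} G.~N.~Fleming, ``Uses of a quantum master inequality,'' arXiv:physics/0106077.

\bibitem{KPR} K.~Kraus, L.~Polley, and G.~Reents, Ann. Inst. Henri Poincar\'e A \textbf{26}, 109 (1977).

\bibitem{DKSW} D.~L.~Danielson, J.~Kudler-Flam, G.~Satishchandran, and R.~M.~Wald, ``How to minimize the decoherence caused by black holes,'' arXiv:2501.04773.

\end{thebibliography}

\end{document}
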